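\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ev}[1]{\langle #1\rangle}
\begin{document}

\begin{center}
{\large\bf On the transcendence of infinite sums\\ with arbitrary algebraic coefficients}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the convergent sum $T=\sum_{n\ge0}P(n)/Q(n)$, where $P\in\Qb[x]$ and $Q$ has degree $m$ and simple rational zeros in $[-1,0)$ with least common denominator $q$. Yuan and Li decided when $T$ is transcendental for $m=4$, provided that the cyclotomic polynomial $\Phi_q$ is irreducible over the field of coefficients of $P$. We remove this hypothesis. We determine all algebraic sums with $m\le5$, and all those with $m\le 3(p+1)/2$, where $p$ is the least prime factor of $q$. This gives, for every $q$, the exact least degree of a vanishing sum that does not come from the reflection formula. Under the hypothesis on $\Phi_q$ we obtain the corresponding sharp result for $m\le 2p$.

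\vspace{5pt}
\noindent{\bf MSC:} primary 11J81; secondary 11J86, 11M20
\end{abstract}

\section{\large Introduction}

This paper is concerned with the arithmetic nature of
\begin{equation}\label{T}
T=\sum_{n=0}^\infty\frac{P(n)}{Q(n)},\qquad Q(x)=(qx+s_1)\cdots(qx+s_m).
\end{equation}
Here $m\ge2$, the $s_i$ are distinct integers with $1\le s_i\le q$ and $\gcd(s_1,\dots,s_m,q)=1$, and $P\in\Qb[x]$ is prime to $Q$ and has degree at most $m-2$. We write $K$ for the field generated by the coefficients of $P$.

By partial fractions, $T=\sum_{n\ge1}F(n)/n$ with $F$ periodic. In 1973, Baker, Birch and Wirsing \cite{bbw} answered a question of Chowla on the vanishing of such series, and described the odd functions $F$ for which the series vanishes. In 1982, Okada \cite{ok} gave a vanishing criterion when $\Phi_q$ is irreducible over $K$. In 2001, Adhikari, Saradha, Shorey and Tijdeman \cite{asst} showed that $T$ is zero or transcendental. Later Chatterjee, Murty and Pathak \cite{cmp} described the even algebraic-valued $F$ for which the series vanishes; see also Bharadwaj \cite{bh}. These criteria concern a fixed period $q$, and they do not list the vanishing sums of a given degree.

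Such lists were obtained in degrees 3 and 4, assuming that $\Phi_q$ is irreducible over $K$. In 2003, Saradha and Tijdeman \cite{st} proved that $T\neq0$ if $m=3$. In 2009, Yuan and Li \cite{yl} proved that for $m=4$ the only vanishing sums are, up to a constant factor,
\begin{equation}\label{ex4}
\sum_{n=0}^\infty\frac{16n^2+12n-1}{(4n+1)(4n+2)(4n+3)(4n+4)}=0
\end{equation}
and
\begin{equation}\label{ex6}
\sum_{n=0}^\infty\frac{36n^2+36n-1}{(6n+1)(6n+2)(6n+4)(6n+5)}=0 .
\end{equation}
Our aim is to dispense with the hypothesis on $\Phi_q$ and to treat higher degrees.

Let $V$ be the space of finitely supported functions $f:\Q/\Z\to\Qb$, written as $f=\sum f(x)[x]$. Put $\ev{x}=\frac12([x]+[-x])$, so that $f^+=\sum f(x)\ev{x}$ is the even part of $f$. Let
$$M(f)=\sum_x f(x),\qquad C(f)=\sum_{x\ne0}f(x)\cot\pi x .$$
For a prime $\ell$ define the linear map $R_\ell:V\to V$ by
$$R_\ell[y]=\sum_{\ell x=y}[x]-\ell[y].$$
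To the sum \eqref{T} we attach its {\it residue function}
\begin{equation}\label{res}
f=\sum_{i=1}^m c_i\Big[\frac{s_i}{q}\Big],\qquad\text{where}\quad \frac{P(x)}{Q(x)}=\sum_{i=1}^m\frac{c_i}{x+s_i/q}.
\end{equation}
This is a bijection between the sums \eqref{T} and the nonzero $f\in V$ with $M(f)=0$. If $f$ is odd, the reflection formula for the digamma function gives $T=\frac\pi2C(f)$. Our main theorem says exactly when vanishing sums of any other kind first appear.

\begin{theorem}\label{main}
Let $p$ be the least prime factor of $q$, and put $m_p=\lfloor 3(p+1)/2\rfloor$. Suppose $m\le m_p$. Then $T$ is transcendental, except when $C(f)=0$ and either

{\rm(i)} $f$ is odd, or

{\rm(ii)} $q=p^2$, $m=m_p$, and $f^+$ is a nonzero multiple of $R_p(\ev{a/p}-\ev{0})$ for some $a$ prime to $p$.

\noindent In these cases $T=0$. Case {\rm(ii)} occurs for every prime $p$. For every composite $q\ne p^2$ there is a vanishing sum with $m=m_p+1$ whose residue function is not odd.
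\end{theorem}

Since $m_p\ge4$, this settles degree 4 for every $q$ and every field $K$.

\begin{corollary}\label{four}
Suppose $m\le4$. Then $T$ is transcendental, except when it is a multiple of \eqref{ex4} term by term, or when $\{s_i\}=\{a,q-a,b,q-b\}$ with $0<a<b<q/2$ and $P(x)$ is a constant multiple of
$$(q-2a)\tan\frac{\pi a}{q}\,(qx+b)(qx+q-b)-(q-2b)\tan\frac{\pi b}{q}\,(qx+a)(qx+q-a).$$
In these cases $T=0$.
\end{corollary}

Thus \eqref{ex6} is the member $(q,a,b)=(6,1,2)$ of an infinite family, and \eqref{ex4} is the only isolated exception. If the hypothesis on $\Phi_q$ is kept, the theorem of Yuan and Li extends from $m=4$ to $m\le2p$.

\begin{theorem}\label{irr}
Let $p$ be the least prime factor of $q$. Suppose that $\Phi_q$ is irreducible over $K$ and $m\le2p$. Then $T$ is transcendental, except when $q=p^2$ and $f$ is a multiple of some $R_p([a/p]-[0])$, or $q=6$ and $f$ is a multiple of $R_2([1/3]-[2/3])$. In these cases $m=2p$ and $T=0$. For every other composite $q$ there is a vanishing sum with $K=\Q$ and $m=2p+1$.
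\end{theorem}

For degree 5 we need the even functions
\begin{align*}
e_4&=R_2(\ev{1/2}-\ev{0})=\ev{0}-3\ev{1/2}+2\ev{1/4},\\
e_6&=R_2(\ev{1/3}-\ev{0})=\ev{0}-\ev{1/2}-\ev{1/3}+\ev{1/6},\\
e_8&=R_2(\ev{1/4}-\ev{0})=\ev{0}-\ev{1/2}-2\ev{1/4}+\ev{1/8}+\ev{3/8},\\
e_{10}&=R_2(\ev{1/5}-\ev{2/5})=\ev{1/10}-\ev{3/10}-3\ev{1/5}+3\ev{2/5},\\
e_{12}&=R_2(\ev{1/6}-\ev{1/3})=\ev{1/12}+\ev{5/12}-3\ev{1/6}+\ev{1/3},
\end{align*}
and the spaces $W_1=\Qb e_4+\Qb e_6$, $W_2=\Qb e_4+\Qb e_8$, $W_3=\Qb e_{10}$, $W_4=\Qb e_{12}$.

\begin{theorem}\label{five}
Suppose $m=5$, with no assumption on $K$. Then $T$ is transcendental, except when $f$ is a multiple of one of the following functions, in which case $T=0$:

{\rm(i)} $R_2([y]-[0])$, where $2y\ne0$;

{\rm(ii)} $R_2([y]-[2y])$, where $2y\ne0$ and $3y\neq0$;

{\rm(iii)} $[0]-3[1/2]+2[\epsilon/4]-\epsilon\tan(\pi x)([x]-[-x])$, where $\epsilon=\pm1$ and $4x\ne0$;

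{\rm(iv)} $R_2([y]+2[2y]-3[4y])$, where $y$ has order $7$;

{\rm(v)} a function $f$ with $q\in\{6,8,10,12\}$, $f^+\in W_1\cup\dots\cup W_4$ and $C(f)=0$.

\noindent Up to constant factors, {\rm(v)} gives finitely many sums.
\end{theorem}

An example of (v) is
$$2[0]-4[1/2]+[3/8]+(\sqrt2-1)[1/8]+(2-\sqrt2)[7/8].$$
Outside the above ranges we do not list the exceptions. We do prove the following criterion in every degree. It is an analogue of Mann's theorem \cite{ma} on sums of roots of unity.

\begin{theorem}\label{all}
Let $m$, $q$ and $K$ be arbitrary. Then $T$ is a $\Qb$-linear combination of $1$, $\pi$ and logarithms of primes if and only if $f^+=\sum_{\ell<2m}R_\ell g_\ell$ with $g_\ell\in V$. In that case
\begin{equation}\label{value}
T=\frac\pi2C(f)+\sum_{\ell<2m}M(g_\ell)\,\ell\log\ell .
\end{equation}
In particular, $T$ is algebraic if and only if $C(f)=0$ and there is such a representation with all $M(g_\ell)=0$. Whenever $2m-1$ is prime, $\log(2m-1)$ occurs in \eqref{value} for some sum of degree $m$.
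\end{theorem}

The restriction $1\le s_i\le q$ loses nothing. If $Q$ has arbitrary simple rational zeros, none of them a nonnegative integer, define $f$ by \eqref{res}. If $f=0$, the sum telescopes and is algebraic. Otherwise it differs by an algebraic number from the sum \eqref{T} with residue function $f$.

Section 2 contains the preliminaries. Theorem \ref{main} is proved in Section 3, and the other results in Section 4.

\section{\large Preliminaries}

The letters $\ell$ and $r$ denote primes, and $v_\ell$ is the $\ell$-adic valuation. The {\it points} of $f\in V$ are the elements of its support, and $|f|$ is their number. A {\it class} is a set $\{x,-x\}$, and $\|f\|$ is the number of classes that contain a point of $f$. The {\it level} of $f$ is the least common multiple of the orders of its points, and $M(f)$ is its {\it mass}. The $k$th {\it $\ell$-layer} of $f$ is its restriction to the $x$ with $v_\ell(\ord x)=k$.

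For $0<x\le1$ put $T([x])=-\psi(x)$, where $\psi=\Gamma'/\Gamma$, and extend $T$ linearly to $V$. The sum \eqref{T} is then $T(f)$. The formula $\psi(1-x)-\psi(x)=\pi\cot\pi x$ gives
\begin{equation}\label{split}
T(f)=T(f^+)+\frac\pi2C(f).
\end{equation}
We use two families of linear forms on $V$. Let $\gcd(a,N)=1$, and let $\chi$ be a primitive Dirichlet character of conductor $d\ge1$. Put
\begin{align*}
\Lambda_\chi[a/N]&=\chi(a)\prod_{r\mid N,\ r\nmid d}\frac{r-\bar\chi(r)}{r-1}&&\text{if } d\mid N,\\
\lambda_\ell[a/N]&=v_\ell(N)+\frac1{\ell-1}&&\text{if }\ell\mid N,
\end{align*}
and let these forms be zero otherwise. The weights $\lambda_\ell$ come from Okada's criterion. Note that $\Lambda_1=M$. We set
$$\D=\bigcap_\chi\ker\Lambda_\chi,\qquad \R=\D\cap\bigcap_\ell\ker\lambda_\ell .$$

We identify $U_N=(\Z/N\Z)^\times$ with the set of elements of order $N$, by $a\mapsto a/N$, and write $f_N$ for the restriction of $f$ to this set. For $\ell\mid N$ let $H_\ell$ be the kernel of $U_N\to U_{N/\ell}$. An {\it $\ell$-line} is a coset of $H_\ell$, or its characteristic function. It has $\ell$ points if $\ell^2\mid N$, and $\ell-1$ points otherwise. The points $x$ of an $\ell$-line $L$ have a common value $y=\ell x$, and
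\begin{equation}\label{line}
R_\ell[y]=\begin{cases}L-\ell[y],&\ell^2\mid N,\\ L+[y']-\ell[y],&\ell\,\|\,N,\end{cases}
\end{equation}
where $y$ and $y'$ have order $N/\ell$ and $\ell y'=y$.

Lemmas \ref{basic}--\ref{crit} put the known vanishing criteria \cite{asst,bbw,cmp,ok} into the form we need. We include their short proofs.

\begin{lemma}\label{basic}
For $g\in V$ we have $R_\ell g\in\D$, $\lambda_\ell(R_\ell g)=\ell M(g)$, $\lambda_r(R_\ell g)=0$ for $r\neq\ell$, and $T(R_\ell g)=M(g)\,\ell\log\ell$.
\end{lemma}

\begin{proof}
Take $g=[y]$ and use \eqref{line}. If $d\nmid N/\ell$, then either $d\nmid N$ or $\chi$ is nontrivial on $H_\ell$, so $\Lambda_\chi$ kills $L$, $[y]$ and $[y']$. If $d\mid N/\ell$, then $\Lambda_\chi(L)=\ell\Lambda_\chi[y]$ in the first case of \eqref{line}. In the second case $\Lambda_\chi(L)=(\ell-\bar\chi(\ell))\Lambda_\chi[y]$ and $\Lambda_\chi[y']=\bar\chi(\ell)\Lambda_\chi[y]$. Thus $R_\ell[y]\in\D$. The values of $\lambda_\ell$ and $\lambda_r$ are immediate from \eqref{line}. The last assertion is Gauss's multiplication formula for $\psi$.
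\end{proof}

\begin{lemma}\label{top}
Let $f\in\D$, and let $S$ be a set, possibly empty, of prime factors of $N$. Suppose that every point of $f$ whose order is divisible by $\prod_{\ell\in S}\ell^{v_\ell(N)}$ has order $N$. Then $f_N$ is a linear combination of $\ell$-lines with $\ell\in S$.
\end{lemma}

\begin{proof}
The $\ell$-lines span the same space as the characters of $U_N$ that are trivial on $H_\ell$. A character that is nontrivial on $H_\ell$ for all $\ell\in S$ is induced by a primitive $\chi$ with conductor divisible by $\prod_{\ell\in S}\ell^{v_\ell(N)}$. For such $\chi$, the equation $\Lambda_\chi(f)=0$ reduces to $\sum_{a\in U_N}f(a/N)\chi(a)=0$. The lemma follows by orthogonality.
\end{proof}

\begin{lemma}\label{span}
Let $f\in\D$, and let $S$ be a set of primes. Suppose that for each $r\notin S$ at most one $r$-layer of $f$ is nonzero. Then $f\in\sum_{\ell\in S}R_\ell V$.
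\end{lemma}

\begin{proof}
Let $N$ be the largest order of a point of $f$. By Lemma \ref{top}, $f_N$ is a combination of $\ell$-lines with $\ell\in S$. Remove them by \eqref{line} and use induction on $N$.
\end{proof}

In particular $\D=\sum_\ell R_\ell V$. Hence $\R$ is spanned by rational-valued functions, and
\begin{equation}\label{logs}
T(f)=\sum_\ell\lambda_\ell(f)\log\ell\qquad(f\in\D).
\end{equation}

\noindent{\bf Theorem A.} (Baker \cite[Theorem 2.1]{ba}) {\it If logarithms $\log\alpha_1,\dots,\log\alpha_t$ of nonzero algebraic numbers are linearly independent over $\Q$, then $1,\log\alpha_1,\dots,\log\alpha_t$ are linearly independent over $\Qb$.}

\begin{lemma}\label{crit}
Let $f\in V$ have mass $0$ and level $q$.

{\rm(a)} $T(f)$ is algebraic if and only if $f^+\in\R$ and $C(f)=0$, and then $T(f)=0$.

{\rm(b)} If $\Phi_q$ is irreducible over the field generated by the values of $f$, then $T(f)=0$ if and only if $f\in\R$.
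\end{lemma}

\begin{proof}
Sufficiency follows from \eqref{split} and \eqref{logs}. For $k\in U_q$ put $\sigma_k[x]=[kx]$. We first show that if $g$ has mass $0$ and level dividing $q$, and $T(\sigma_kg)=0$ for all $k$, then $g\in\R$. Let $\chi$ be primitive of conductor $d>1$, with $d\mid q$. For $d\mid N$ we have
$$\sum_{b\in U_N}\bar\chi(b)T([b/N])=N\,L(1,\bar\chi)\prod_{r\mid N}\Big(1-\frac{\bar\chi(r)}r\Big),$$
and therefore
$$\frac1{\varphi(q)}\sum_{k\in U_q}\bar\chi(k)T(\sigma_kg)=\frac d{\varphi(d)}L(1,\bar\chi)\Lambda_\chi(g).$$
Since $L(1,\bar\chi)\neq0$, we get $g\in\D$. Then \eqref{logs} and Theorem A give $g\in\R$.

Now let $\zeta=e^{2\pi i/q}$ and $\gamma_b=\sum_xf(x)\cos2\pi bx$. Fourier inversion gives
$$T(\sigma_k^{-1}f^+)=-\frac12\sum_{b=1}^{q-1}\gamma_b\log|1-\zeta^{kb}|^2 .$$
The numbers $|1-\zeta^b|^2$ generate a free abelian group of positive elements of $\Q(\zeta)$ that is stable under the Galois group. If $\alpha_1,\dots,\alpha_t$ is a basis, then the right side is $\sum_j\beta_j\log\alpha_j^{(k)}$. Here the $\beta_j\in\Qb$ do not depend on $k$, and $\alpha_j^{(k)}$ is the image of $\alpha_j$ under $\zeta\mapsto\zeta^k$. If $T(f)$ is algebraic, then \eqref{split} and Theorem A, with $\pi i=\log(-1)$, show that $C(f)$ and all $\beta_j$ vanish. Hence $f^+\in\R$, which proves (a).

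In (b), the automorphism $\zeta\mapsto\zeta^k$ extends to one that fixes the values of $f$. Applying it to $iC(f)=0$ gives $C(\sigma_kf)=0$. So $T(\sigma_kf)=0$ for all $k$, and $f\in\R$.
\end{proof}

The next lemma uses the slicing argument familiar from vanishing sums of roots of unity; compare Lam and Leung \cite{ll}.

\begin{lemma}\label{code}
Let $p\ge3$ be an odd integer, and let $N$ have no prime factor less than $p$. Let $h\neq0$ be a linear combination of lines in $U_N$.

{\rm(a)} Either $h$ is a multiple of one line, or $|h|\ge2p-2$. In particular $|h|\ge p-1$.

{\rm(b)} If $h$ is even and $|h|\le3p-5$, then $h$ is a combination of $\ell$-lines for a single prime $\ell$.
\end{lemma}

\begin{proof}
Write $U_N=U_{r^j}\times U_{N'}$, where $r$ is the least prime factor of $N$ and $r\nmid N'$. Cut $h$ into {\it pieces} according to the cosets of $H_r$ in $U_{r^j}$. Each piece is a combination of lines. It consists of at least $p-1$ {\it slices} $h_i=h(i,\cdot)$, any two of which differ by a combination of lines in $U_{N'}$.

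(a) We use induction on the number of prime factors of $N$. It suffices to treat a single piece, and we may assume $N'>1$. The induction hypothesis applies to $N'$ with $p+2$ in place of $p$. So a nonzero combination of lines in $U_{N'}$ has at least $p+1$ points. Let $u$ be a slice with the fewest points. If $|u|\ge2$, then $|h|\ge2p-2$. If $u=0$, every slice is a combination of lines, and the claim follows by induction. If $|u|=1$, then either all slices equal $u$ and $h$ is a multiple of a line, or some slice has at least $p$ points and $|h|\ge p+(p-2)$.

(b) Suppose first that $h$ is a sum of nonzero combinations of lines with disjoint supports, which are interchanged in pairs by $x\mapsto-x$. By (a) there are only two of them, and each is a multiple of a line, so (b) holds. This covers the case $j\ge2$, by taking the pieces. It also covers the case where $j=1$ and some slice is zero, by taking the slices.

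So let $j=1$ and $N'>1$, and let $u\neq0$ be a slice with the fewest points. Then $|u|\le2$. The function $u^*(x)=u(-x)$ is also a slice. Thus $u-u^*$ is a combination of lines in $U_{N'}$ with mass $0$ and at most four points, and it vanishes by (a). Hence $|u|=2$. If some slice $h_i$ differs from $u$, then $|h_i|=|h_{-i}|\ge p-1$. This gives $|h|\ge2(p-1)+2(p-3)$, which exceeds $3p-5$ for $p\geq5$. If $p=3$, then $|h|\le4$ and the only slices are $u$ and $u^*$. So all slices are equal, and $h$ is a combination of $r$-lines.
\end{proof}

\section{\large Proof of Theorem \ref{main}}

We first show that a relation connecting different $\ell$-layers needs many points. We then deduce that short elements of $\R$ come from a single prime, and classify them. Finally we pass from $\R$ to arbitrary algebraic coefficients.

\begin{proposition}\label{layer}
Let $f\in\D$, and let $\ell$ be an odd prime. Suppose that some $\ell$-layer of $f$ is not in $\D$, as is the case if $\lambda_\ell(f)\ne0$. Let $F$ be the highest such layer, and $k$ its index. Then $k\ge1$, some lower layer is nonzero, and $|F|\ge\ell-1$. If $k\ge2$, then $|F|\ge\ell$.
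\end{proposition}

\begin{proof}
If all layers are in $\D$, they have mass $0$, and so $\lambda_\ell(f)=0$. The sum of $F$ and the lower layers lies in $\D$. Hence some lower layer is nonzero, $k\ge1$, and
\begin{equation}\label{prim}
\Lambda_\chi(F)=0\quad\text{whenever $\ell^k$ divides the conductor of }\chi .
\end{equation}
Among the $\chi$ with $\Lambda_\chi(F)\ne0$, choose one whose prime-to-$\ell$ component $\eta$ has the largest possible conductor $d$. Let $S$ be the set of primes that divide the level of $F$ but not $2\ell d$. Put
$$Z=\prod_{r\in S}U_r,\qquad\Omega=U_{\ell^k}\times Z .$$
We transfer $F$ to the group algebra $\Qb[\Omega]$, in the manner of the group ring models of the universal distribution (see Kubert \cite{ku}). For $r\in S\cup\{2\}$, let $\omega_r\in\Omega$ have component $1$ in $U_r$ and component $r$ in every other factor, and put
$$D_r=\frac{r-\bar\eta(r)\,\omega_r^{-1}}{r-1}\in\Qb[\Omega].$$
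For a point $x=a/N$ of $F$, let $u_x\in\Qb[\Omega]$ be the average of the elements of $\Omega$ that are congruent to $a$ modulo $\ell^k$ and modulo each $r\in S$ dividing $N$. Define
$$\Theta=\sum_{x=a/N,\ d\mid N}F(x)\,\eta(a)\,u_x\prod_{r\in S\cup\{2\},\ r\mid N}D_r .$$

Let $\xi$ and $\theta$ be characters of $U_{\ell^k}$ and $Z$, and let $\chi$ be the primitive character inducing $\eta\xi\theta$. The same points $x$ contribute to $(\xi\theta)(\Theta)$ and to $\Lambda_\chi(F)$. If $r$ does not divide the conductor of $\chi$, then $(\xi\theta)(D_r)=(r-\bar\chi(r))/(r-1)$. The remaining factors belong to $\ell$ or to primes dividing that conductor. They are nonzero and are the same for all contributing $x$. So $(\xi\theta)(\Theta)$ is a nonzero multiple of $\Lambda_\chi(F)$. It vanishes if $\theta\ne1$, by the choice of $d$, and if $\xi$ is nontrivial on $H_\ell$, by \eqref{prim}. It does not vanish for all $\xi$ and $\theta$. Hence $\Theta$, viewed as a function on $\Omega$, is nonzero and is constant on the cosets of $H_\ell\times Z$.

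Separating odd and even $N$, write $\Theta=\alpha+D_2\beta$. With $z=\bar\eta(2)/2$ this means
\begin{equation}\label{rec}
\Theta(\omega)=\alpha(\omega)+2\big(\beta(\omega)-z\beta(\omega_2\omega)\big),\qquad |z|\le\tfrac12 .
\end{equation}
The contribution of a point $a/N$ to $\alpha$ or $\beta$ is supported on at most $|Z|\prod_{r\in S,\,r\mid N}\frac2{r-1}\le|Z|$ elements. So the sizes of the supports satisfy
\begin{equation}\label{count}
|\alpha|+|\beta|\le|F|\,|Z| .
\end{equation}

{\bf Case 1.} $k\ge2$. Let $A$ be a coset of $H_\ell\times Z$ on which $\Theta\ne0$. Since $2\notin H_\ell$, the sets $A$ and $\omega_2A$ are disjoint. For each $\omega\in A$, one of $\alpha(\omega)$, $\beta(\omega)$, $\beta(\omega_2\omega)$ is nonzero. Thus $|\alpha|+|\beta|\ge\ell|Z|$, and $|F|\ge\ell$ by \eqref{count}.

{\bf Case 2.} $k=1$. Now $\Theta$ is a constant $c\ne0$. For each zero $\omega$ of $\beta$, let $j\ge1$ be least with $\beta(\omega_2^j\omega)=0$. Then \eqref{rec} telescopes to
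$$\sum_{i=0}^{j-1}z^i\alpha(\omega_2^i\omega)=c\,(1+z+\dots+z^{j-1})\ne0 .$$
So $\alpha$ is nonzero somewhere on $\{\omega,\dots,\omega_2^{j-1}\omega\}$. These sets are disjoint for different zeros $\omega$. Thus $|\alpha|+|\beta|\ge|\Omega|=(\ell-1)|Z|$, and $|F|\ge\ell-1$ by \eqref{count}.
\end{proof}

\begin{proposition}\label{one}
Let $p$ be a prime. Let $f\in\D$ have level with no prime factor less than $p$, and let $\lambda_r(f)=0$ for all $r\ne p$. Suppose that either

{\rm(I)} $|f|\le\max(2p,5)$, or

{\rm(II)} $f$ is even and $\|f\|\le(3p+2)/2$.

\noindent Then $f\in R_pV$.
\end{proposition}

\begin{proof}
The {\it reduced order} of a point of order $n$ is $n/2$ if $n\equiv2\pmod4$, and $n$ otherwise. Every reduced order is the conductor of a primitive character. A conductor divides the order of a point if and only if it divides the reduced order.

Choose a counterexample $f$ for which the largest reduced order $N$ of a point is as small as possible. Let $B$ be the restriction of $f$ to the points of reduced order $N$. Call $B$ {\it mixed} if it has points of both orders $N$ and $2N$. This can happen only if $p=2$ and $N$ is odd. If $B$ is not mixed, put $h=B$. If $B$ is mixed, obtain $h$ from $B$ by the substitutions
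\begin{equation}\label{sub}
[z+1/2]\longmapsto 2[2z]-[z]\qquad(\ord z=N),
\end{equation}
which change it by multiples of the $R_2[2z]$. In both cases all points of $h$ have the same order $N'\in\{N,2N\}$, and $f_1=f-B+h$ is congruent to $f$ modulo $R_pV$. Under (II), $h$ is even. By Lemma \ref{top} applied to $f_1$, the function $h$ is a combination of $r$-lines with $r\mid N$. We need three further facts.

\smallskip
{\bf Claim 1.} {\it We have $h\ne0$. If $p\mid N$, then $h$ is not a combination of $p$-lines.}

If $h=0$, then $f-B$ is a counterexample with smaller $N$. If $p\mid N$ and $h=B$ is a combination of $p$-lines, remove them by \eqref{line}. For odd $p$, each line has at least two points and is replaced by at most two. For $p=2$ we have $4\mid N$, and a line $\{x,x+1/2\}$ is replaced by the point $2x$. So (I), respectively (II), is preserved, and again we get a counterexample with smaller $N$.

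\smallskip
Put $\rho=|f-B|$ under (I), and $\rho=\|f-B\|$ under (II).

\smallskip
{\bf Claim 2.} {\it $N$ has a prime factor $\ell>p$, and $\rho\ge2$. If $\rho=2$, we can choose $\ell$ so that $h$ is a combination of $\ell$-lines and $v_\ell(\ord x)<v_\ell(N)$ for all points $x$ of $f-B$.}

Take $S=\{p\}$ if $p\mid N$, and $S=\emptyset$ otherwise. By Claim 1 and Lemma \ref{top} for $f_1$, some point $x_1$ of $f-B$ has reduced order $n<N$ with $v_p(n)\ge v_p(N)$. So $v_\ell(n)<v_\ell(N)$ for some $\ell>p$. Since $M(f)=\lambda_\ell(f)=0$, there is another point $x_2$, in another class under (II), with $v_\ell(\ord x_2)\ne v_\ell(N)$. Thus $\rho\ge2$. Suppose $\rho=2$. If $v_\ell(\ord x_2)>v_\ell(N)$, then Lemma \ref{top} with $S=\{\ell\}$ shows that $\{\pm x_2\}$ contains a line with $\ell\ge3$ points, which is absurd. So $v_\ell(\ord x_2)<v_\ell(N)$, and the same lemma shows that $h$ is a combination of $\ell$-lines.

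\smallskip
{\bf Claim 3.} {\it $N$ is not prime. Hence $-L\neq L$ for every $r$-line $L$ in $U_{N'}$ with $r$ odd.}

If $N$ is prime, then $N=\ell$, the function $h$ is a multiple of the only $\ell$-line, and $\lambda_\ell(f)=\lambda_\ell(h)\neq0$. This is a contradiction. Finally, $-L=L$ would give $N'/r\le2$, that is, $N=r$.

\smallskip
{\bf Case 1.} $p$ is odd. Then $h=B$. If $\rho\ge3$, we have $|h|\le2p-3$ under (I) and $|h|\le3p-5$ under (II), so Lemma \ref{code} applies. If $\rho=2$, Claim 2 applies. In either case $h$ is a combination of $\ell$-lines for a single prime $\ell$, and $\ell\ge p+2$ by Claim 1. Let $j$ be the number of these lines. Each has at least $p+1$ points. Under (I) we get $j=1$. Under (II) we have $|f|\le3p+1$, so Claim 3 gives $j=2$ and $h=c(L+(-L))$.

Removing the lines by \eqref{line} gives $f'\in\D$ with $\lambda_\ell(f')\ne0$. It lowers the number of points of order divisible by $\ell$ by at least $j(\ell-1)$. By Proposition \ref{layer}, $f'$ still has at least $\ell-1$ such points. So
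$$|f|\ge(j+1)(\ell-1)\ge(j+1)(p+1),$$
a contradiction under both (I) and (II).

\smallskip
{\bf Case 2.} $p=2$ and $\rho=2$. Take $\ell$ from Claim 2 and put $k=v_\ell(N)$. If $k=1$, then $\lambda_\ell(f)=0$ gives $M(h)=0$.

(i) Assume (II), so that $\|B\|\le2$. Then $|h|\le4$ if $B$ is not mixed, and $|h|\le6$ if it is. If $k=1$, then $M(h)=0$ requires at least two pairs of lines $\pm L$, so $|h|\ge8$, which is impossible. If $k\ge2$, then $|h|\ge2\ell\ge6$. So $B$ is mixed, $h=c(L+(-L))$, and the six terms obtained after \eqref{sub} lie at distinct points. But then $h$ takes two nonzero values with ratio $-2$, a contradiction.

(ii) Assume (I) and $k=1$. We have $|B|\le3$ and $|h|\le5$. As $M(h)=0$, we get $\ell=3$ and $h=c(L-L')$. So $h$ has four points, its values there are $\pm c$, and $B$ is mixed. Each pair $\{z,2z\}$ produced by \eqref{sub} must meet another term, since otherwise $h$ has two values with ratio $-2$. With only one pair this gives $|h|\le3$. So there are two pairs and one further term. There is exactly one coincidence among these five terms, and it lies between the two pairs. Hence $h$ takes nonzero values $-\beta$, $2\beta-\beta'$ and $2\beta'$ for some $\beta,\beta'$. These cannot all be $\pm c$.

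(iii) Assume (I) and $k\ge2$. Since $|h|\le5$, we have $h=cL$ for one line $L$. With $y$ as in \eqref{line}, the function $f'=f-B+\ell c[y]$ lies in $\D$, has at most three points, and satisfies $\lambda_\ell(f')=-\ell c$. By Proposition \ref{layer}, $\ell=3$, and $f'$ has two points in its first $3$-layer and one in its zeroth. As $3\mid\ord y$ and $\lambda_3(f')=-3c$, the first layer is $3c[y]-5c[z]$ for some $z$. Thus
$$3\Lambda_\chi[y]=5\Lambda_\chi[z]$$
for every $\chi$ with conductor divisible by $3$. If $y$ and $z$ have different reduced orders, this fails when the conductor is the larger of them. If they have the same reduced order, it fails for the character of conductor $3$, for which $\Lambda_\chi[y]/\Lambda_\chi[z]\in\{\pm1,\pm3,\pm1/3\}$.

\smallskip
{\bf Case 3.} $p=2$ and $\rho\ge3$. We have $\Lambda_\chi(B)=0$ for all $\chi$ of conductor $N$. There is an even such $\chi$, since $N\ne3,4$ by Claims 2 and 3. Under (II), $B$ is a multiple of some $\ev{x}$, and this is a contradiction. So (I) holds, $|B|=2$ and $\rho=3$.

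If $B$ is mixed, then $|h|\le3$, so $h$ is a multiple of one line by Lemma \ref{code}(a). As $h$ is constant on its support, this line is the pair $\{z,2z\}$ of \eqref{sub}. Then $3z=0$, contrary to Claim 3.

Hence $B=c[a/N']+c'[a'/N']$. The element $t=a'/a\neq1$ of $U_N$ satisfies $\chi(t)=-c/c'$ for all $\chi$ of conductor $N$. For $r^j\,\|\,N$ let $t_r$ be its component in $U_{r^j}$, and put $t_r=1$ for $r\nmid N$. All primitive characters modulo $r^j$ take the same value at $t_r$. The imprimitive characters form a subgroup of index $|H_r|\geq2$. So the quotients of two primitive characters include all imprimitive characters, and include all characters if $|H_r|\ge3$. Therefore $t_r\in H_r$, and $t_r=1$ unless $r=2$ or $r^j=3$. If $t_r\neq1$, the primitive characters take the value $-1$ at $t_r$. If $t=t_2$, then $B$ is a multiple of a $2$-line, contrary to Claim 1. So $3\,\|\,N$, $t_3\ne1$, and one of the following holds:

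($\alpha$) $t_2=1$, $c'=c$, and $B$ is a multiple of a $3$-line;

($\beta$) $t_2\neq1$ and $c'=-c$.

\noindent In both cases $\Lambda_\chi(B)\ne0$ for $\chi$ of conductor $N/3$. So some point of $f-B$ has reduced order $N/3$ or $2N/3$, and it lies in the zeroth $3$-layer.

The $3$-layers of index at least $2$ therefore contain at most two points. By Proposition \ref{layer} they lie in $\D$, so they have mass $0$. From $\lambda_3(f)=M(f)=0$ we see that every $3$-layer has mass $0$. Hence the zeroth layer has at least two points, and at most one point of $f-B$ has order divisible by $3$.

In case ($\alpha$), removing $B$ by \eqref{line} gives $f'\in\D$ with $\lambda_3(f')\ne0$ and at most one point of order divisible by $3$. This contradicts Proposition \ref{layer}. In case ($\beta$) we have $M(B)=0$, so no point of $f-B$ has order divisible by $3$. Then Lemma \ref{top} with $S=\{3\}$ makes $B$ a multiple of a $3$-line, contrary to $M(B)=0$. This completes the proof.
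\end{proof}

\begin{proposition}\label{list}
Let $p$ be a prime, and let $0\ne f\in\R$ have level with no prime factor less than $p$.

{\rm(a)} If $|f|\le2p$, then $f$ is a multiple of some $R_p([a/p]-[0])$, or $p=2$ and $f$ is a multiple of $R_2([1/3]-[2/3])$. In both cases $|f|=2p$.

{\rm(b)} If $f$ is even and $\|f\|\le m_p-1$, then $f$ is a multiple of some $R_p(\ev{a/p}-\ev{0})$, and $\|f\|=m_p-1$.

{\rm(c)} If $p=2$, $f$ is even and $\|f\|\le4$, then $f\in W_1\cup\dots\cup W_4$.

{\rm(d)} If $p=2$ and $|f|=5$, then $f^+\in W_1\cup\dots\cup W_4$, or $f$ is a multiple of a function in Theorem \ref{five}{\rm(i), (ii)} or {\rm(iv)}.
\end{proposition}

\begin{proof}
By Proposition \ref{one} we have $f=R_pg$, that is,
$$f(x)=g(px)-p\,g(x).$$
Since $\lambda_p(f)=0$, the mass of $g$ is $0$. The map $R_p$ is injective, as one sees at a point where $g$ has largest absolute value. It commutes with $x\mapsto-x$ and preserves the prime-to-$p$ part of orders. So $g$ is even if $f$ is, and the level of $g$ has no prime factor less than $p$.

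Let $E$ be the support of $g$. Suppose that $f$ vanishes on $E\setminus\{y_0\}$. Then $g(py)=p\,g(y)$ on this set, so for each $y\in E$ the sequence $y,py,p^2y,\dots$ stays in $E$ until it reaches $y_0$, and it must reach $y_0$. All nonzero values of $g$ are then positive multiples of $g(y_0)$, contrary to $M(g)=0$. So $f$ has at least two points in $E$. If $f$ is even, the same argument gives at least two classes. Let $b$ be the number of $y\in E$ with $py\notin E$. Then $f$ has exactly $p|E|-(|E|-b)$ points outside $E$, and so
\begin{equation}\label{weight}
|f|=(p-1)|E|+b+\#\{y\in E:f(y)\neq0\}\ge(p-1)|E|+b+2 .
\end{equation}

(a) By \eqref{weight}, $|E|=2$ and $pE\subset E$. If $py=y$, the order of $y$ divides $p-1$, so $y=0$. If $p^2y=y\ne0$, the order divides $p^2-1$, which forces $p=2$ and $3y=0$. So $E=\{0,a/p\}$, or $p=2$ and $E=\{1/3,2/3\}$.

(b) Let $p$ be odd. Then $|f|\le3p+1$, and $f$ has at least three points in $E$. If $|E|\ge4$, then \eqref{weight} gives $|f|\ge4p-1>3p+1$. So $E=\{0,\pm y\}$ and $|f|=3p+b$. As $b$ is even, $b=0$. The equation $py=\pm y$ is impossible, because all prime factors of $p\mp1$ are less than $p$. Hence $py=0$ and $\|f\|=(3p+1)/2$. The case $p=2$ is treated with (c).

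(c) Let $\bar b$ be the number of classes in $E$ whose double is not in $E$. Let $\delta=1$ if $1/2\in E$, and $\delta=0$ otherwise. Under doubling, every class has two preimage classes, except $\{1/2\}$, which has one. Counting as before,
$$\|f\|\ge\|g\|-\delta+\bar b+2,\qquad \|g\|\ge2 .$$
If $\|f\|\le3$, then $\|g\|=2$, $\delta=1$ and $\bar b=0$. So $E=\{0,1/2\}$, which proves (b) for $p=2$.

Now let $\|f\|\le4$. If $\delta=0$, then $E$ consists of two classes and $2E\subset E$. So $E$ is $\{0,\pm\frac13\}$, $\{\pm\frac13,\pm\frac16\}$ or $\{\pm\frac15,\pm\frac25\}$. If $\delta=1$, then $\|g\|+\bar b\le3$, and $1/2$ contributes to $\bar b$ unless $0\in E$. So $E\setminus\{0,\frac12\}$ is empty or is one class $\pm y$ with $2y\in\{\frac12,\pm y\}$. Thus $E$ lies in $\{0,\frac12,\pm\frac14\}$ or in $\{0,\frac12,\pm\frac13\}$. In each case $f$ lies in one of the $W_i$.

(d) By \eqref{weight}, $|E|+b\le3$. If $|E|=2$, then $b=1$, and $E=\{0,y\}$ or $E=\{y,2y\}$. This gives (i) or (ii). If $|E|=3$, then $2E\subset E$. So $E$ is, up to sign, one of
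$$\{0,\tfrac12,\tfrac14\},\quad\{0,\tfrac13,\tfrac23\},\quad\{\tfrac16,\tfrac13,\tfrac23\},\quad\{\tfrac17,\tfrac27,\tfrac47\}.$$
In the first three cases $f^+=R_2g^+$ lies in one of the $W_i$. In the last, \eqref{weight} shows that $f(y)=0$ for some $y\in E$. Then $g(2y)=2g(y)$, which gives (iv).
\end{proof}

The next proposition takes the place of the hypothesis on $\Phi_q$.

\begin{proposition}\label{descent}
Suppose that $M(f)=T(f)=0$, $|f|=m$ and $f^+\ne0$. Let $W$ be the space of even elements of $\R$ supported on the classes that contain points of $f$. Then $f^+\in W$, and either $f\in\R$ or $W$ is spanned by elements $e$ with $\|e\|\le m-1$.
\end{proposition}

\begin{proof}
We have $f^+\in W$ by Lemma \ref{crit}(a). If $\|f\|<m$, there is nothing more to prove. If $\dim W\ge2$, then evaluation at two suitable classes defines two distinct hyperplanes of $W$, and these span $W$.

So let $\|f\|=m$ and $\dim W=1$. Since $\R$ is defined over $\Q$, so is $W$, and after scaling we may assume that $f^+$ is rational-valued. No class contains two points of $f$, so at each point of $f$ we have $f(x)=f^+(x)$ or $f(x)=2f^+(x)$. Thus $f$ is rational-valued, and $f\in\R$ by Lemma \ref{crit}(b).
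\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
By Lemma \ref{crit}(a), $T$ is zero or transcendental, and it is zero in the listed cases. Suppose that $T=0$, $m\le m_p$ and $f^+\ne0$. We apply Proposition \ref{descent}.

If $f\in\R$, then Proposition \ref{list}(a) applies, since $m_p\le2p$. The function $R_2([1/3]-[2/3])$ is odd. So $f$ is a multiple of some $R_p([a/p]-[0])$, we have $m=2p=m_p$, and (ii) holds.

Otherwise Proposition \ref{list}(b) shows that $m=m_p$ and that $W$ is spanned by functions $R_p(\ev{a/p}-\ev{0})$. Two distinct such functions together occupy $m_p-1+p>m$ classes. So $f^+$ is a multiple of one of them. The points of $f$ outside the support of $f^+$ come in pairs $\pm x$, and there is no room for a pair, since $\|f^+\|=m-1$. Hence $q=p^2$, and (ii) holds.

It remains to construct the examples. Let $q$ be composite and put $y=p/q$. If $p=2$, take $f=R_2([y]-[0])$. It has at most five points, and four if $q=4$. If $p$ is odd, put $e=R_p(\ev{y}-\ev{0})\in\R$. This function has level $q$, and $e(1/q)\ne0$. We have $\|e\|\le p+1+(p+1)/2=m_p$, and $\|e\|=m_p-1$ if $q=p^2$. Move the mass of $e$ in each class to one point of that class. Then add a multiple of $[1/q]-[-1/q]$ to make $C$ vanish. The result $f$ has $f^+=e$ and $|f|\le\|e\|+1$.

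In all cases $f$ has level $q$, it is not odd, and $T(f)=0$. It has at most $m_p$ points if $q=p^2$, and at most $m_p+1$ points otherwise. By the first part of the proof, these bounds are equalities.
\end{proof}

\section{\large Proofs of Corollary \ref{four} and Theorems \ref{irr}--\ref{all}}

\begin{proof}[\bf Proof of Corollary \ref{four}]
In case (ii) of Theorem \ref{main} we have $q=4$, and $f^+$ is a multiple of $e_4$. The condition $C(f)=0$ says that $f(1/4)=f(3/4)$. So $f$ is a multiple of $e_4$, which gives \eqref{ex4}. In case (i), $m$ is even, and $m\neq2$ because $C(f)=0$. Then $C(f)=0$ means that $f$ is a multiple of
$$\tan\frac{\pi a}q\,\big([a/q]-[-a/q]\big)-\tan\frac{\pi b}q\,\big([b/q]-[-b/q]\big),$$
which gives the stated polynomial.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{irr}]
The values of $f$ generate $K$. So the classification follows from Lemma \ref{crit} and Proposition \ref{list}(a). For composite $q$, the function $R_p([p/q]-[0])\in\R$ has level $q$ and at most $2p+1$ points. By the classification it has exactly $2p+1$ points if $q\ne p^2,6$.
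\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{five}]
The listed functions give $T=0$ by \eqref{logs} and Lemma \ref{crit}(a). Conversely, let $T$ be algebraic, so that $T=0$. An odd function has an even number of points, so $f^+\ne0$. Suppose that $f$ is not of type (i), (ii) or (iv). We claim that $f^+$ lies in one of the $W_i$.

If $f\in\R$, this is Proposition \ref{list}(d). Otherwise the space $W$ of Proposition \ref{descent} is spanned by elements of $W_1\cup\dots\cup W_4$, by Proposition \ref{list}(c). An element of $W_1\setminus\Qb e_4$ occupies the classes of $\frac13$ and $\frac16$ and at least two of the classes of $0,\frac12,\frac14$. The same holds for $W_2$, with $\frac18,\frac38$ in place of $\frac13,\frac16$. Comparing also the supports of $e_4$, $e_{10}$ and $e_{12}$, we see that two elements of $\bigcup W_i$ that lie in no common $W_i$ together occupy at least six classes. As $\|f\|\le5$, the space $W$ lies in one $W_i$. This proves the claim.

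The points of $f$ outside the support of $f^+$ come in pairs $\pm x$ with opposite values. If $f^+$ is a multiple of $e_4$, there is exactly one such pair, and exactly one of $\pm1/4$ is a point of $f$. Then $C(f)=0$ gives (iii). Otherwise $\|f^+\|\ge4$, and there is no such pair. Then $q$ is the level of $f^+$, and (v) holds.

Finally, only finitely many supports are possible in (v). If one of them carried two nonproportional solutions, their span would contain two solutions with at most four points and with different supports. By Corollary \ref{four}, these supports have four points each, so they share exactly three. This is impossible, since each is stable under $x\mapsto-x$ and contains both or neither of $0$ and $1/2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{all}]
If $f^+$ has the stated form, then \eqref{value} follows from \eqref{split} and Lemma \ref{basic}. Conversely, suppose that $T=\beta+\beta_0\pi+\sum_r\beta_r\log r$ with algebraic coefficients. Applying Lemma \ref{crit}(a) to
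$$f-\beta_0([1/4]-[3/4])-\sum_r\frac{\beta_r}{r}R_r[0],$$
we find that $f^+\in\D$. Also $|f^+|\le2m$.

Let $\ell>2m$. By Proposition \ref{layer}, if an element of $\D$ has at most $2m$ points, then all its $\ell$-layers lie in $\D$. Apply this in turn to each prime $\ell>2m$ dividing $q$. This splits $f^+$ into elements of $\D$, each of which has a single nonzero $\ell$-layer for every $\ell>2m$. Lemma \ref{span} now gives the required representation. The criterion for $T$ to be algebraic follows from \eqref{value} and Theorem A.

If $\ell=2m-1$ is prime, take $f=2\sum_{j=1}^{m-1}[j/\ell]-(\ell-1)[0]$. Then $|f|=m$ and $f^+=R_\ell[0]$, so $T=\frac\pi2C(f)+\ell\log\ell$.
\end{proof}

\end{document}
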